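\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\shTor}{\mathcal{T}\!\mathit{or}}
\newcommand{\struct}{\mathcal{O}}
\newcommand{\Esh}{\mathcal{E}}
\newcommand{\Fsh}{\mathcal{F}}
\newcommand{\Gsh}{\mathcal{G}}
\newcommand{\Ish}{\mathcal{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ol}{\overline}
\newcommand{\mf}{\mathfrak}

\title[Kleiman-Bertini for arbitrary groups]{A homological Kleiman-Bertini theorem for arbitrary groups of automorphisms}
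\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be any group of automorphisms of a scheme $X$ of finite type over an algebraically closed field, and let $\Fsh$ be a coherent sheaf with no higher $\shTor$ against $G$-orbit closures. We attach to the action an integer $\delta$, its defect. We show that for every coherent sheaf $\Esh$ there is $g\in G$ such that $\shTor^X_j(g\Fsh,\Esh)$ vanishes for $j\geq\max(1,\delta)$ and is supported in codimension at least $j+2$ for all $j\geq1$. Both bounds are optimal. Algebraic groups have defect zero, and for them we recover a theorem of Sierra. The defect is also zero for connected infinite-dimensional groups, for all transitive groups over an uncountable field, and for discrete groups such as $\SL_d(\ZZ)$ acting on a torus.
\end{abstract}
\maketitle

\section{Introduction}

We work with schemes of finite type over an algebraically closed field $k$ of any characteristic. Two coherent sheaves $\Fsh$ and $\Esh$ on a scheme $X$ are {\em homologically transverse} if $\shTor^X_j(\Fsh,\Esh)=0$ for all $j\geq1$. We apply the same term to a subscheme through its structure sheaf, and we give orbit closures their reduced structure.

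This paper is about the following theorem of Sierra.

\begin{theorem}\label{thm-S}
{\em \cite[Theorem~1.2]{S1}}
Suppose that a smooth algebraic group $G$ acts on $X$, and that the coherent sheaf $\Fsh$ is homologically transverse to $\ol{Gx}$ for every closed point $x$. Then, given a coherent sheaf $\Esh$, the translate $g\Fsh$ is homologically transverse to $\Esh$ for all $g$ in a dense open subset of $G$.
\end{theorem}

The transitive case is due to Miller and Speyer \cite{MS}, and is a homological form of Kleiman's theorem \cite{Kl}. The hypothesis on $\Fsh$ is necessary, as one sees by taking $\Esh=\struct_{\ol{Gx}}$. The hypothesis that remains to be examined is that $G$ is algebraic. It is used in an essential way, since the proofs apply generic flatness over $G$, and it excludes both infinite-dimensional groups and many discrete ones.

Some results beyond algebraic groups are known in characteristic $0$. Arzhantsev, Flenner, Kaliman, Kutzschebauch and Zaidenberg \cite[Theorem~1.15]{AFKKZ} extended Kleiman's theorem to an open orbit of a group generated by connected algebraic subgroups, and Kaliman \cite[Theorem~1.4]{Ka} gave a fiberwise version. Cyclic groups arise in the noncommutative geometry that motivated Theorem~\ref{thm-S}. There one studies the finer question of which powers of an automorphism give transversality. This is done in \cite{S2} and \cite{BSS} for elements of algebraic groups, and in \cite{BSS} for automorphisms of smooth surfaces.

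We prove a theorem that applies to every subgroup $G\subseteq\Aut(X)$. It is stated in terms of two ways in which $G$ may move points.

\begin{definition}\label{def-defect}
A {\em family} in $G$ is an integral scheme $A$ with an $A$-automorphism $(a,x)\mapsto(a,\phi_a x)$ of $A\times X$, such that some $\phi_a$ is the identity and the set $S=\{a\in A(k):\phi_a\in G\}$ is dense in $A$. We denote the family by $S$, and call the $\phi_a$ with $a\in S$ its {\em members}. A {\em twist group} is a subgroup $H\subseteq G$ with $\dim\ol{Hx}\leq1$ for every geometric point $x$ of $X$. A {\em move} is a family or a twist group.

A subgroup $G'\subseteq G$ {\em virtually contains} a family if it contains its members, and a twist group if it contains a subgroup of finite index in it. The {\em defect} of $G$ is the least $\delta\geq0$ for which there are finitely many moves $S_1,\dots,S_r$ such that
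\[ \dim\ol{G'x}\geq\dim\ol{Gx}-\delta \]
for every geometric point $x$ and every $G'\subseteq G$ that virtually contains all the $S_i$.
\end{definition}

For example, a group that preserves each fiber of a morphism with one-dimensional fibers is a twist group. Its elements need not lie in any algebraic group. The defect never exceeds the largest dimension of an orbit closure. Our main result is:

\begin{theorem}\label{thm-main}
Let $G$ be any group of automorphisms of a scheme $X$, and let $\delta$ be its defect. Let $\Fsh$ be a coherent sheaf that is homologically transverse to $\ol{Gx}$ for every closed point $x$. Then for every coherent sheaf $\Esh$ there is $g\in G$ such that
\begin{enumerate}
\item $\shTor^X_j(g\Fsh,\Esh)=0$ for all $j\geq\max(1,\delta)$;
\item for all $j\geq1$, the support of $\shTor^X_j(g\Fsh,\Esh)$ has codimension at least $j+2$.
\end{enumerate}
In particular, if $\delta\leq1$ or $\dim X\leq2$, then $g\Fsh$ is homologically transverse to $\Esh$.
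\end{theorem}

Such elements $g$ are plentiful. Applying the theorem to a direct sum of translates of $\Esh$ shows that finitely many left translates of the set of these $g$ always have a common element. For an algebraic group this yields a dense open set, so Theorem~\ref{thm-S} is a special case (see Section~\ref{sec-examples}). Because $\shTor$ commutes with field extension, the theorem also applies to automorphisms over an arbitrary field, with the hypothesis and the defect taken over its algebraic closure.

Here are two consequences in which the defect does not appear.

\begin{corollary}\label{cor-conn}
Suppose that $G\subseteq\Aut(X)$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $G$ is an abstract subgroup of an algebraic group acting on $X$;
\item[(b)] $G$ is generated by members of families, for instance by connected algebraic subgroups;
\item[(c)] $k$ is uncountable and the $G$-orbits in $X(k)$ are constructible, as when $G$ is transitive.
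\end{enumerate}
Then a coherent sheaf $\Fsh$ is homologically transverse to all orbit closures if and only if every coherent sheaf is homologically transverse to some $g\Fsh$.
\end{corollary}

\begin{corollary}\label{cor-torus}
Let $C$ be $\Gm$ or an elliptic curve, and let $d\geq2$. Let $G\subseteq\GL_d(\ZZ)$ be a subgroup whose transvections act irreducibly on $\QQ^d$, such as a subgroup of finite index in $\SL_d(\ZZ)$ or $\Sp_d(\ZZ)$. A coherent sheaf $\Fsh$ on $C^d$ is locally free at all torsion points if and only if every coherent sheaf is homologically transverse to some $g\Fsh$.

Moreover, if $W,Y\subseteq C^d$ are subvarieties and $W$ contains no torsion point, then $\dim(gW\cap Y)\leq\dim W+\dim Y-d$ for some $g\in G$.
\end{corollary}

One would like to have homological transversality for every group. This is not possible, and neither bound in Theorem~\ref{thm-main} can be improved in any degree.

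\begin{theorem}\label{thm-sharp}
Suppose that $k$ has characteristic $0$, and let $\delta\geq2$. There are a smooth affine variety $X$ of dimension $\delta+1$, a cyclic group $G\subseteq\Aut(X)$ of defect $\delta$, and smooth closed curves $W,Y\subseteq X$, such that $W$ is homologically transverse to all orbit closures and $\shTor^X_{\delta-1}(g\struct_W,\struct_Y)\neq0$ for every $g\in G$.
\end{theorem}

We end the introduction with our conventions. Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $k$. A geometric point of $X$ is an element $x\in X(\Omega)$, and its orbit closure is taken in $X_\Omega$. Every point of $X$ lies under a geometric point. For a point $\xi$ of a scheme, $\dim\xi$ is the dimension of its closure. We put $\dim\emptyset=-\infty$.

\section{Generalizations}

Like Theorem~\ref{thm-S}, our result has a relative form. Let $f:W\to X$ and $Y\to X$ be morphisms, and let $\Fsh$ and $\Esh$ be coherent sheaves on $W$ and $Y$. The $\Tor$ modules computed on affine charts glue to coherent sheaves $\shTor^X_j(\Fsh,\Esh)$ on $W\times_XY$ \cite[III, 6.5.3]{EGA}, and homological transversality again means that these vanish for $j\geq1$. For $g\in\Aut(X)$, we write $g\Fsh$ for $\Fsh$ regarded over $X$ by means of $gf$.

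\begin{theorem}\label{thm-rel}
Let $G\subseteq\Aut(X)$ have defect $\delta$. Let $\Fsh$ be a coherent sheaf on a scheme $W$ over $X$, homologically transverse to $\ol{Gx}$ for every closed point $x\in X$. Let $\Esh$ be a coherent sheaf on a scheme $Y$ over $X$. Then there is $g\in G$ with the following property: if $j\geq1$ and $\shTor^X_j(g\Fsh,\Esh)$ is nonzero at a point over $\xi\in X$, then
\[ j\leq\min(\delta-1,\ \dim\struct_{X,\xi}-2). \]
\end{theorem}

We deduce this from a statement about dimensions, which extends the dimension estimate of \cite{Kl}. Say that a constructible set $Z\subseteq X$ has {\em orbital codimension at least $a$} if $\dim(Z\cap O)\leq\dim O-a$ for every $G$-stable closed set $O\subseteq X$.

\begin{theorem}\label{thm-dim}
Let $G\subseteq\Aut(X)$ have defect $\delta$. Any finite number of conditions of the following two kinds are satisfied by a single element $g\in G$.
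\begin{enumerate}
\item[(A)] $\dim(gZ\cap Y)\leq\dim Y-a+\max(0,\delta-1)$, where $Y,Z\subseteq X$ are constructible and $Z$ has orbital codimension at least $a$.
\item[(B)] $g\xi\notin N$ and $g^{-1}\xi\notin N$, where $\xi$ is any point of $X$ and $N$ is closed and nowhere dense in $\ol{G\xi}$.
\end{enumerate}
\end{theorem}

The elements of a twist group need not vary in an algebraic family. However, their graphs all lie in one constructible relation with one-dimensional fibers, and off the diagonal they behave in it like a moving divisor. This lets us replace Kleiman's parameter space $G\times X$ by a scheme of paths in $X$. As in \cite[Proposition~1.16]{AFKKZ}, we use long products to dispose of degenerate loci. Here the loci depend on elements already chosen, so the order of the choices matters.

\section{Proofs}

Throughout this section $n=\dim X$, and $S_1,\dots,S_r$ are moves that realize the defect $\delta$ of $G$. We use generic flatness, and the following theorems of Chevalley: images of constructible sets are constructible; the dimension of the fibers of a constructible set is a constructible function on the base; and local fiber dimension is upper semicontinuous on the source. See \cite[IV, 6.9.1, 1.8.4, 9.5.5, 13.1.3]{EGA}.

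We first make two observations about orbits. Let a group $H$ act on a scheme of finite type over $k$ or $\Omega$, and let $\xi$ be any point. No proper $H$-stable closed subset of $\ol{H\xi}$ meets $H\xi$. Hence $H$ permutes the components of $\ol{H\xi}$ transitively, $\ol{H\xi}$ is equidimensional, and $\xi$ is a regular point of it. We write $H*\xi$ for the generic point of the unique component through $\xi$.

Next, let $H\subseteq G$, let $C\subseteq X$ be closed and irreducible, and let $x\in X(\Omega)$ lie over the generic point $\eta$ of $C$. Let $\Gamma_{H,C}\subseteq C\times X$ be the closure of the union of the graphs of the maps $h|_C$. Each graph lies in the closure of its point over $\eta$. These points are $k(\eta)$-rational, and the closure of a set of rational points commutes with field extension. So the fiber of $\Gamma_{H,C}\to C$ over $x$ is $\ol{Hx}$.

\begin{lemma}\label{lem-spread}
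\begin{enumerate}
\item If $Z$ has orbital codimension at least $a$, then $\dim(Z_\Omega\cap\ol{Gx})\leq\dim\ol{Gx}-a$ for all $x\in X(\Omega)$.
\item If $H$ is a twist group, then the graphs of its elements lie in a constructible set $\Gamma_H\subseteq X\times X$ on which both projections have fibers of dimension at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The closed fibers of $\Gamma_{G,C}\to C$ are $G$-stable closed subsets of $X$, so they satisfy the inequality. By constructibility, so does the generic fiber.

(2) The fibers of $\Gamma_{H,C}$ have dimension at most $1$ over a dense open subset of $C$. Noetherian induction gives a constructible set that contains all the graphs and satisfies the bound for the first projection. Intersect it with its transpose.
\end{proof}

We need a notion of general element for an abstract group $H$. For any action of $H$ as above, any point $\xi$, and any closed nowhere dense $N\subseteq\ol{H\xi}$, put $B(\xi,N)=\{h\in H:h\xi\in N\}$. Call the sets $B(\xi,N)$ and their inverses {\em thin}. The next lemma is in the spirit of B.~H.~Neumann's theorem on coverings by cosets \cite{Ne}.

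\begin{lemma}\label{lem-thin}
Finitely many thin sets cannot cover a subgroup of finite index in $H$.
\end{lemma}

\begin{proof}
We have $uB(\xi,N)=B(\xi,uN)$ and $uB(\xi,N)^{-1}=B(u\xi,N)^{-1}$. So if the lemma fails, then
\[ H=B(\xi_1,N_1)\cup\dots\cup B(\xi_m,N_m)\cup J, \]
where $J$ is a finite union of sets $B(\xi,N)^{-1}$. Suppose that $m\geq1$. The stable closed set $\bigcap_{u\in H}uN_1$ misses $H\xi_1$, and it equals $\bigcap_{u\in F}uN_1$ for a finite $F\subseteq H$. Given $h$, there is therefore $u\in F$ with $u^{-1}h\notin B(\xi_1,N_1)$. Thus
\[ H=B(\xi_2,FN_2)\cup\dots\cup B(\xi_m,FN_m)\cup FJ. \]
Repeating this, we reach $m=0$. Now take inverses, and run the same argument with $J$ empty. We obtain $H=\emptyset$, which is absurd.
\end{proof}

A property holds for {\em almost all} $h\in H$ if it holds on a subgroup of finite index outside finitely many thin sets. If $S\subseteq A(k)$ is a family, a property holds for almost all $s\in S$ if it holds for those $s$ in a dense open subset of $A$. We write $s$ also for the automorphism $\phi_s$. On a product of such sets, ``almost all'' means these quantifiers iterated in a specified order. In each case, finitely many properties that hold for almost all $s$ hold together for almost all $s$, and so for at least one $s$.

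Given points $\xi_s$ of a scheme, we write $\xi_s\to\xi$ if every constructible set containing $\xi$ contains $\xi_s$ for almost all $s$. Limits are unique and commute with morphisms. A constructible set containing almost all $\xi_s$ contains the limit.

For a group $H$ we have $h\xi\to H*\xi$ and $h^{-1}\xi\to H*\xi$, because the stabilizer of the component of $\ol{H\xi}$ through $\xi$ has finite index. For a family $S$ and a point $\xi$ of a scheme over $k$ or $\Omega$, the points $(s,\xi)$ converge to the generic point of $A\times\ol{\{\xi\}}$. Here we use that a dense subset of $A(k)$ is dense in $A_\Omega$. Since a family contains the identity, we conclude the following. For any move $S$ and any point $\xi$ of $X$ or $X_\Omega$, the points $s\xi$ converge to a generization $S*\xi$ of $\xi$, and the points $s^{-1}\xi$ also converge to a generization of $\xi$. In particular,
\begin{equation}\label{eq-near}
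\text{if $U$ is open and $\xi\in U$, then $s\xi\in U$ and $s^{-1}\xi\in U$ for almost all $s$.}
\end{equation}
Property \eqref{eq-near} passes to products $s's$, whichever factor is chosen first. For example, having chosen $s$, apply it for $s'$ to $s\xi\in U$ and to $\xi\in sU$.

We now define the path schemes. To a move $S$ we attach a scheme $P_S$ with morphisms $\alpha,\beta:P_S\to X$, and sections $\gamma_s$ of $\alpha$ with $\beta\gamma_s=s$. We also specify finitely many disjoint locally closed subsets of $P_S$, called {\em pieces}, each with a {\em weight}.
\begin{itemize}
\item For a family, $P_S=A\times X$. Here $\alpha$ is the projection, $\beta(a,x)=\phi_ax$, and $\gamma_s(x)=(s,x)$. The only piece is $P_S$, of weight $\dim A$.
\item For a twist group $H$, $P_H=X\times X$ with its two projections, and $\gamma_h(x)=(x,hx)$. The diagonal $\Delta$ is a piece of weight $0$. We partition $\Gamma_H\setminus\Delta$ into locally closed pieces and give each of them weight $1$.
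\end{itemize}
The path scheme of a sequence of moves $T_1,\dots,T_m$ is
\[ P=P_{T_1}\times_X\dots\times_XP_{T_m}, \]
where $\beta$ on each factor is matched with $\alpha$ on the next. It has a starting point map $\alpha$ and an endpoint map $\beta$. A tuple $s=(s_1,\dots,s_m)$ acts on $X$ as $s_m\cdots s_1$, and defines a section $\gamma_s$ of $\alpha$ with $\beta\gamma_s=s$. The pieces of $P$ are the fiber products of pieces, and weights are added. The pieces cover every $\gamma_s(X)$. On a piece of weight $e$, the fibers of both $\alpha$ and $\beta$ have dimension at most $e$.

\begin{lemma}\label{lem-cut}
Let $V$ be a constructible subset of a piece of weight $e$. Then $\dim\gamma_s^{-1}(V)\leq\dim V-e$ for almost all $s$, in whatever order the $s_i$ are chosen.
\end{lemma}

\begin{proof}
Let $e_i$ be the weight of the $i$th factor of the piece, and let $V'$ be the set of points of $V$ whose $i$th coordinate lies in $\gamma_{s_i}(X)$. It is enough to show that $\dim V'\leq\dim V-e_i$ for almost all $s_i$. Indeed, we may then replace $V$ by $V'$ and pass to the next index, ending with $V\cap\gamma_s(X)$.

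For a family, this is the bound on the general fiber of $V\to A$. There is nothing to prove if $e_i=0$. In the remaining case $T_i$ is a twist group and $e_i=1$, and we may assume that $V$ is irreducible and locally closed. Take a geometric point over its generic point. Its $i$th coordinate is a pair $(x,y)$ with $x\neq y$. By \eqref{eq-near}, $s_ix\neq y$ for almost all $s_i$. Then the constructible set $V'$ misses the generic point of $V$, so $\dim V'<\dim V$.
\end{proof}

\begin{lemma}\label{lem-limit}
Choose the $s_i$ in the order $s_m,s_{m-1},\dots,s_1$. For $x\in X(\Omega)$, the points $\gamma_s(x)$ converge to a point $\pi\in P_\Omega$ that lies on a piece of weight $\dim\pi$. We have $\alpha(\pi)=x$ and $\beta(\pi)=T_m*(\cdots*(T_1*x))$.
\end{lemma}

\begin{proof}
We induct on $m$, the case $m=0$ being trivial. Let $P'$ and $\pi'$ correspond to $T_1,\dots,T_{m-1}$. For $t\in T_m$, define $\iota_t:P'\to P$ by $\iota_t(p)=(p,\gamma_t\beta(p))$. If $\iota_t(\pi')\to\pi$, then $\gamma_s(x)\to\pi$ by our order of choice. Also $\pi$ lies over $\pi'$, and $\beta(\pi)=T_m*\beta(\pi')$. So we need only find this limit and its dimension.

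For a family, the limit is the generic point of $\ol{\{\pi'\}}\times A$. Dimension and weight both increase by $\dim A$.

For a twist group $H$, let $H$ act on $P=P'\times X$ through the second factor. Then $\iota_h(\pi')=h\iota_1(\pi')$ converges to $\pi=H*\iota_1(\pi')$, and the coordinate of $\pi$ in $P_H$ lies in $\Gamma_H$. If $\pi=\iota_1(\pi')$, then dimension and weight are unchanged. Otherwise $\dim\pi>\dim\pi'$. This forces that coordinate to lie in $\Gamma_H\setminus\Delta$, and dimension and weight both increase by $1$.
\end{proof}

Let $\Sigma$ be the product of the moves in the sequence $S_1,\dots,S_r$ repeated $n+1$ times, with the order of choice of Lemma~\ref{lem-limit}. For $x\in X(\Omega)$, let $\pi(x)$ be the corresponding limit, and let $L(x)$ be the closure of $\lambda=\beta(\pi(x))$. Each operation $S_i*$ either fixes a point or raises its dimension. Some full round of $S_1,\dots,S_r$ must therefore change nothing, and so $S_i*\lambda=\lambda$ for all $i$. This says that the stabilizer of $L(x)$ in $G$ virtually contains each $S_i$. In particular, almost all $s\in\Sigma$ preserve $L(x)$. Since $x\in L(x)$, we obtain
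\begin{equation}\label{eq-leaf}
\begin{gathered}
L(x)\subseteq\ol{Gx},\qquad \dim L(x)\geq\dim\ol{Gx}-\delta,\\
L(x')\subseteq L(x)\quad\text{for all closed points }x'\in L(x).
\end{gathered}
\end{equation}

The next lemma is the main step. It uses two copies of $\Sigma$. The first brings a point into general position in $L(x)$, and the second provides paths on which $\beta$ has small fibers.

\begin{lemma}\label{lem-key}
Let $Z\subseteq X$ be irreducible and locally closed, with generic point $\zeta$ and orbital codimension at least $a$. For almost all $s\in\Sigma$, there is a constructible subset $V$ of a piece of the path scheme of $\Sigma$, of weight $e$ say, such that
\begin{enumerate}
\item the fibers of $\beta|_V$ have dimension at most $e-a+\delta$;
\item $\gamma_t(s\zeta)\in V$ for almost all $t\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x\in X(\Omega)$ over $\zeta$, and put $L=L(x)$ and $O=\ol{Gx}$. For a piece $R$ of weight $e$, let
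\[ D_R=\{p\in R_\Omega:\ \beta(p)\in L,\ \alpha(p)\notin L\}. \]
Then $\dim D_R\leq\dim L+e$. The set $\ol{D_R}\cap\alpha^{-1}(L)$ lies in $\ol{D_R}\setminus D_R$, so its dimension is less than $\dim L+e$. Hence, for all closed points $x'$ in a dense open subset of $L$ and for all pieces $R$,
\begin{equation}\label{eq-boundary}
\dim\bigl(\ol{D_R}\cap\alpha^{-1}(x')\bigr)<e.
\end{equation}
As $sx$ converges to the generic point of $L$, this holds with $x'=sx$ for almost all $s$. Fix such an $s$.

Now let $R$ be the piece containing $\pi(x')$, and let $e$ be its weight. Put $R'=R\cap\alpha^{-1}(sZ)$. Let $V$ be the open subset of $R'$ on which the local fiber dimension of $\beta|_{R'}$ is at most $e-a+\delta$. Then (1) holds. Since $\gamma_t(x')\to\pi(x')$, (2) will follow if $\pi(x')\in V_\Omega$. Let $Q$ be the closure of $\pi(x')$ in $R_\Omega$. It is contained in $R'_\Omega$, so it suffices to find one point of $Q$ in $V_\Omega$.

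By Lemma~\ref{lem-limit}, $\dim Q=e$. Thus $Q$ is a component of $R_\Omega\cap\alpha^{-1}(x')$, and by \eqref{eq-boundary} it is not contained in $\ol{D_R}$. It dominates $L(x')$ under $\beta$. Choose a closed point $p\in Q$ that lies neither on another component nor on $\ol{D_R}$, and at which the fiber of $\beta|_Q$ has dimension $e-\dim L(x')$.

Let $\Phi$ be the fiber of $\beta|_{R'_\Omega}$ through $p$. We have $\beta(p)\in L(x')\subseteq L$ and $p\notin\ol{D_R}$. So $\alpha$ maps a neighborhood of $p$ in $\Phi$ into $sZ_\Omega\cap L\subseteq s(Z_\Omega\cap O)$. The fiber of $\alpha|_\Phi$ through $p$ agrees near $p$ with the fiber of $\beta|_Q$. By Lemma~\ref{lem-spread}(1), and \eqref{eq-leaf} applied to $x'$,
\[ \dim_p\Phi\leq(\dim O-a)+(e-\dim L(x'))\leq e-a+\delta. \]
Thus $p\in V_\Omega$.
\end{proof}

An element $s=(s^{(1)},\dots,s^{(\ell)})$ of $\Sigma^\ell$ acts as $s^{(\ell)}\cdots s^{(1)}$. We choose $s^{(1)}$ first and $s^{(\ell)}$ last. Note that this is opposite to the order used within $\Sigma$.

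\begin{proposition}\label{prop-count}
Let $Y,Z\subseteq X$ be constructible, where $Z$ has orbital codimension at least $a$. If $m\geq0$, $\dim Z<m$ and $\ell\geq2m$, then for almost all $s\in\Sigma^\ell$,
\[ \dim(sZ\cap Y)\leq\dim Y-a+\delta. \]
\end{proposition}

\begin{proof}
We induct on $m$. If $m=0$, then $Z$ is empty. Otherwise we may assume that $Z$ is irreducible and locally closed. Fix $s^{(1)}$ and $V$ as in Lemma~\ref{lem-key}.

Consider a piece of weight $e'$ in the path scheme of $\Sigma^{\ell-1}$. The paths in it whose first segment lies in $V$ and whose endpoint lies in $Y$ form a set of dimension at most $\dim Y+e'-a+\delta$. By Lemma~\ref{lem-cut}, for almost all $(s^{(2)},\dots,s^{(\ell)})$,
\[ \dim\{z\in X:\ \gamma_{s^{(2)}}(z)\in V,\ s^{(\ell)}\cdots s^{(2)}z\in Y\}\leq\dim Y-a+\delta. \]
It remains to treat $Z'=\{z\in s^{(1)}Z:\gamma_{s^{(2)}}(z)\notin V\}$. For almost all $s^{(2)}$ we have $\dim Z'<\dim Z$, by Lemma~\ref{lem-key}(2). The set $s^{(2)}Z'$ again has orbital codimension at least $a$, so the inductive hypothesis applies to it and the remaining $\ell-2$ factors.
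\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dim}]
Let $\ell=2n+2$. It suffices to show that each condition holds for $g=hs$, for almost all $h\in G$ and then almost all $s\in\Sigma^\ell$.

For (B), almost all $h$ satisfy $h\xi\notin N$ and $h^{-1}\xi\notin N$. Now apply \eqref{eq-near} to $\xi\in X\setminus h^{-1}N$ and to $h^{-1}\xi\in X\setminus N$.

For (A), we may assume that $Y$ is irreducible and locally closed, with generic point $\eta$. Let $O=\ol{G\eta}$. For a piece $R$ of weight $e$ in the path scheme of $\Sigma^\ell$, the set $V_R=R\cap\alpha^{-1}(Z\cap O)$ has dimension at most $\dim O-a+e$. As $O$ is equidimensional, there is a dense open $U\subseteq O$ over which the fibers of $\beta|_{V_R}$ have dimension at most $e-a$, for every $R$.

For almost all $h$ we have $h^{-1}\eta\in U$. Fix such an $h$, and put $Y'=h^{-1}Y\cap U$ and $Y''=h^{-1}Y\setminus U$. Since $O$ is $G$-stable, $Z\cap s^{-1}Y'\subseteq O$. Lemma~\ref{lem-cut}, applied to the sets $V_R\cap\beta^{-1}(Y')$, therefore gives
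\[ \dim(sZ\cap Y')\leq\dim Y-a \]
for almost all $s$. Since $\dim Y''<\dim Y$, Proposition~\ref{prop-count} gives
\[ \dim(sZ\cap Y'')\leq\dim Y-a+\delta-1 \]
for almost all $s$. Together these prove (A).
\end{proof}

We pass from dimensions to $\shTor$ sheaves. If $\Gsh$ is a coherent sheaf on a scheme over $M$, and $\xi\in M$, put
\[ \tau_\Gsh(\xi)=\sup\{i:\ \shTor^M_i(\Gsh,k(\xi))\neq0\}. \]
Part (2) of the next lemma is a form of Auslander's depth formula \cite{Au}.

\begin{lemma}\label{lem-tau}
Let $M$ be smooth, and let $\Gsh$ and $\Gsh'$ be coherent sheaves on schemes over $M$.
\begin{enumerate}
\item The function $\tau_\Gsh$ is constructible, and $\tau_\Gsh(\xi)\leq\dim\struct_{M,\xi}$.
\item If $\shTor^M_j(\Gsh,\Gsh')$ is nonzero at a point over $\xi\in M$, then $\xi$ has a generization $\zeta$ with $\tau_\Gsh(\zeta)+\tau_{\Gsh'}(\zeta)\geq j+\dim\struct_{M,\zeta}$.
\end{enumerate}
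\end{lemma}

\begin{proof}
(1) The inequality holds because $\struct_{M,\xi}$ is regular. Let $C\subseteq M$ be an integral closed subscheme. Only finitely many of the coherent sheaves $\mathcal{T}_i=\shTor^M_i(\Gsh,\struct_C)$ are nonzero, so they are all flat over a dense open subset of $C$. For $\xi$ in this subset, the change of rings spectral sequence gives $\shTor^M_i(\Gsh,k(\xi))=\mathcal{T}_i\otimes k(\xi)$. This is nonzero exactly when $\xi$ is in the image of the support of $\mathcal{T}_i$. Thus $\tau_\Gsh$ is constant on a dense open subset of $C$, and we conclude by Noetherian induction.

(2) Choose affine charts and localize at $\xi$, obtaining $\struct_{M,\xi}$-modules $F$ and $F'$ with $\Tor_j(F,F')\neq0$. Let $q\geq j$ be maximal with $\Tor_q(F,F')\neq0$, and let $\zeta$ be an associated prime of this module. Localize at $\zeta$, and put $c=\dim\struct_{M,\zeta}$ and $\kappa=k(\zeta)$. By the Koszul complex, $\Tor_c(-,\kappa)$ is the socle. Hence
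\[ H_{q+c}(F\otimes^LF'\otimes^L\kappa)=\Tor_c(\Tor_q(F,F'),\kappa)\neq0. \]
The complex on the left is $(F\otimes^L\kappa)\otimes_\kappa(F'\otimes^L\kappa)$, and the K\"unneth formula gives the result.
\end{proof}

Every $G$-stable closed subset of $X$ is a finite disjoint union of smooth, equidimensional, $G$-stable, locally closed subschemes. To see this, sort the components of its smooth locus by dimension and repeat with the singular locus. We call any subscheme with these four properties a {\em stratum}. The singular stratification is used for a similar purpose in \cite{S2}.

Let $M$ be a stratum, with ideal sheaf $\Ish$ in an open subset of $X$ in which it is closed. For $\Fsh$ and $\Esh$ as in Theorem~\ref{thm-rel}, put
\[ \Fsh_M=\Fsh/\Ish\Fsh,\qquad \Esh^M=\bigoplus_{i\geq0}\Ish^i\Esh/\Ish^{i+1}\Esh. \]
These are coherent sheaves on schemes of finite type over $M$, namely $W\times_XM$ and the normal cone of $Y\times_XM$ in $Y$.

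\begin{lemma}\label{lem-strata}
Let $\Fsh$ and $\Esh$ be as in Theorem~\ref{thm-rel}, and let $M$ be a stratum.
\begin{enumerate}
\item $\Fsh$ is homologically transverse to $M$. Consequently $\shTor^X_j(\Fsh,-)=\shTor^M_j(\Fsh_M,-)$ on sheaves over $M$, and $\tau_\Fsh=\tau_{\Fsh_M}$ on $M$.
\item If $\shTor^X_j(\Fsh,\Esh)$ is nonzero at a point over $\xi\in M$, then $\shTor^M_j(\Fsh_M,\Esh^M)$ is nonzero at a point over some generization of $\xi$ in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $w\in W$ be a closed point over $x\in M$. As $\ol{Gx}$ is smooth at $x$, it is cut out in $\struct_{M,x}$ by a regular sequence $u_1,\dots,u_c$. Put $N_i=\struct_{M,x}/(u_1,\dots,u_i)$, and fix $j\geq1$. By hypothesis $\Tor_j^{\struct_{X,x}}(\Fsh_w,N_c)=0$. If $\Tor_j(\Fsh_w,N_i)=0$, then $u_i$ acts surjectively on the finite $\struct_{W,w}$-module $\Tor_j(\Fsh_w,N_{i-1})$, which is then zero by Nakayama's lemma. Hence $\Tor_j(\Fsh_w,N_0)=0$. The remaining assertions follow by change of rings.

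(2) Let $\Lambda=\struct_{X,\xi}$ and $I=\Ish_\xi$. Choose affine charts at the given point and localize at $\xi$. Then $\Fsh$ gives a finite module $F$ over a polynomial ring $\Lambda[\mathbf t]$, and $\Esh$ gives a finite module $E$ over a finitely generated $\Lambda$-algebra $\Lambda'$. Resolve $F$ by finite free $\Lambda[\mathbf t]$-modules and tensor over $\Lambda$ with $E$. We obtain a complex $K$ of finite $\Lambda'[\mathbf t]$-modules with
\[ H_j(K)=\Tor^\Lambda_j(F,E),\qquad H_j(K/I^iK)=\Tor^\Lambda_j(F,E/I^iE). \]
If the conclusion fails, then $\Tor^\Lambda_j(F,I^iE/I^{i+1}E)=0$ for all $i$, by (1). So $H_j(K/I^iK)=0$ for all $i$. It follows that $H_j(K)$ lies in $\bigcap_iI^i(K_j/dK_{j+1})$. By Krull's intersection theorem, $H_j(K)$ vanishes at every prime containing $I$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rel}]
Fix a partition of $X$ into strata. For $1\leq a,b\leq n$ and $M$ in the partition, put
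\[ Z_a=\{\zeta\in X:\tau_\Fsh(\zeta)\geq a\},\qquad Y_{M,b}=\{\zeta\in M:\tau_{\Esh^M}(\zeta)\geq b\}, \]
where $\tau_{\Esh^M}$ is computed over $M$. By Lemmas~\ref{lem-tau}(1) and~\ref{lem-strata}(1), these sets are constructible, and $\dim Y_{M,b}\leq\dim M-b$. The same lemmas give $\dim(Z_a\cap M')\leq\dim M'-a$ for every stratum $M'$, whether or not it is in the partition. Thus $Z_a$ has orbital codimension at least $a$.

Using Theorem~\ref{thm-dim}, we choose $g$ subject to three sets of conditions. The first is that, for all $M$, $a$ and $b$,
\begin{equation}\label{eq-cond}
\dim(gZ_a\cap Y_{M,b})\leq\dim M-a-b+\max(0,\delta-1).
\end{equation}

The second is that $g^{-1}\eta\notin Z_1$ whenever $\eta\in M$ and $\tau_{\Esh^M}(\eta)=\dim\struct_{M,\eta}\geq1$. There are finitely many such $\eta$, since each is a point of some $Y_{M,b}$ of the largest possible dimension. These conditions are of kind (B), because $Z_1\cap\ol{G\eta}$ has smaller dimension than $\ol{G\eta}$.

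The third is that $g\theta\notin Y_{M,1}$ whenever $\theta\in M$ and $\tau_\Fsh(\theta)=\dim\struct_{M,\theta}\geq1$. Again there are finitely many such points. Writing $a=\tau_\Fsh(\theta)$, we have $\theta\in Z_a$, and so
\[ \dim\ol{G\theta}\geq\dim\theta+a=\dim M>\dim Y_{M,1}. \]
Thus these conditions are also of kind (B).

Suppose that $j\geq1$ and that $\shTor^X_j(g\Fsh,\Esh)$ is nonzero at a point over $\xi\in M$. The sheaf $g\Fsh$ satisfies the same hypothesis as $\Fsh$. By Lemmas~\ref{lem-strata} and~\ref{lem-tau}(2), $\xi$ has a generization $\zeta\in M$ such that
\[ j\leq a+b-c,\quad\text{where } a=\tau_\Fsh(g^{-1}\zeta),\ b=\tau_{\Esh^M}(\zeta),\ c=\dim\struct_{M,\zeta}. \]
Since $a,b\leq c$, we have $a,b\geq1$. The point $\zeta$ lies in $gZ_a\cap Y_{M,b}$ and has dimension $\dim M-c$. So \eqref{eq-cond} gives $j\leq\max(0,\delta-1)$, that is, $j\leq\delta-1$. The second set of conditions excludes $b=c$, and the third excludes $a=c$. Hence $j\leq c-2\leq\dim\struct_{X,\xi}-2$.
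\end{proof}

Theorem~\ref{thm-main} is the case $W=Y=X$.

\section{Groups of defect zero}\label{sec-examples}

Let $G^\circ$ be the set of members of all families in $G$. Products and inverses of families are families, so $G^\circ$ is a subgroup. Algebraic families of automorphisms were introduced by Ramanujam \cite{Ra}, and the next lemma is a variant of \cite[Theorem~1]{Po}.

\begin{lemma}\label{lem-family}
There is a family $S$ with $\ol{Sx}=\ol{G^\circ x}$ for all $x\in X(\Omega)$. Hence the defect of $G$ is at most $\max_x(\dim\ol{Gx}-\dim\ol{G^\circ x})$.
\end{lemma}

\begin{proof}
For a family $S\subseteq A(k)$, the set $\ol{Sx}$ is the closure of the image of $A_\Omega$, so it is irreducible. The locus in $X$ where $\dim\ol{Sx}\geq c$ is open. Indeed, it is the projection of the open subset of $A\times X$ on which $(a,x)\mapsto(x,\phi_ax)$ has local fiber dimension at most $\dim A-c$. A product of two families contains both, and $X$ is Noetherian. So we may choose $S$ for which all these open sets are as large as possible. For any family $S'$ we then have $\ol{Sx}=\ol{S'Sx}\supseteq S'x$.
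\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-conn}]
If $g\Fsh$ is homologically transverse to $\ol{Gx}$, then so is $\Fsh$. For the converse, by Theorem~\ref{thm-main} it is enough to show that the defect is zero. In case (a), the identity component of the Zariski closure of $G$ defines a family, so $G^\circ$ has finite index. In case (b), $G=G^\circ$. Lemma~\ref{lem-family} applies to both.

In case (c), we first show that $G/G^\circ$ is countable. Choose a model $X_0$ of $X$ over a countable algebraically closed subfield $k_0$. Every automorphism of $X$ comes from a $B$-automorphism of $X_0\times\Spec B$, for some finitely generated $k_0$-subalgebra $B\subseteq k$. Up to isomorphism there are countably many such algebras and automorphisms. Thus $\Aut(X)$ is parametrized by the $k$-points of countably many schemes $\Spec(B\otimes_{k_0}k)$. In each, take the components of the closure of the set of points that give elements of $G$. After translation by an element of $G$, each component is a family in $G$. So $G=\bigcup_{i\geq1}g_iG^\circ$ for suitable $g_i$.

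Let $S$ be as in Lemma~\ref{lem-family}. For $x\in X(k)$, the constructible set $Gx$ is covered by the sets $g_i\ol{Sx}$. As $k$ is uncountable, $\dim\ol{Gx}=\dim\ol{Sx}$. To extend this to $x\in X(\Omega)$, enlarge $k_0$, keeping it countable, so that $A$, $\phi$ and all the $g_i$ are defined over it. Since $\ol{Gx}$ is the closure of $\bigcup_ig_i\ol{Sx}$, both dimensions depend only on the image of $x$ in $X_0$. That image is also the image of a point of $X(k)$, because $k$ has infinite transcendence degree over $k_0$.
\end{proof}

We can now recover the open set in Theorem~\ref{thm-S}. If $G$ is algebraic, then $\delta=0$. The set $U$ of elements satisfying \eqref{eq-cond} is constructible, and $g\Fsh$ is homologically transverse to $\Esh$ for every $g\in U$. If $U$ were not dense, finitely many translates $u_i(G\setminus U)$ would cover $G$. But Theorem~\ref{thm-dim}, applied to the sets $u_iY_{M,b}$, gives an element of $\bigcap_iu_iU$. So $U$ contains a dense open set.

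\begin{proof}[Proof of Corollary~\ref{cor-torus}]
Write $C$ additively. Choose transvections $t_1,\dots,t_r\in G$ that generate the same matrix algebra as all the transvections of $G$; they act irreducibly. We have $t_i(x)=x+\lambda_i(x)v_i$, where $v_i\in\ZZ^d$ and the integral linear form $\lambda_i$ are nonzero, and $\lambda_i(v_i)=0$. The orbits of $\langle t_i\rangle$ lie in cosets of the curve $Cv_i$, so $\langle t_i\rangle$ is a twist group.

Torsion points have finite orbits. We claim that if $x\in C^d(\Omega)$ is not torsion and $G'$ virtually contains each $\langle t_i\rangle$, then $G'x$ is dense. Let $L$ be the component of $\ol{G'x}$ through $x$. It is stable under a positive power of each $t_i$. Let $J$ be the set of $i$ such that $\lambda_i$ takes a non-torsion value on $L$. By irreducibility the $\lambda_i$ have no common kernel in $\QQ^d$, so $J\neq\emptyset$.

Let $i\in J$. The map $\lambda_i|_L$ is constant or dominant, so the points $y\in L$ with $\lambda_i(y)$ non-torsion are dense. For each of them $y+Cv_i\subseteq L$. Therefore $L+Cv_i=L$, and consequently $j\in J$ whenever $\lambda_j(v_i)\neq0$. It follows that the span of $\{v_i:i\in J\}$ is stable under every $t_j$, so it is $\QQ^d$. Thus $L=C^d_\Omega$, proving the claim.

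Hence the defect is zero, and the orbit closures are $C^d$ and the finite orbits of torsion points. A coherent sheaf is homologically transverse to a reduced point exactly when it is locally free there. This gives the first statement. If $W$ contains no torsion point, then the only stable closed set that meets $W$ is $C^d$. So $W$ has orbital codimension at least $d-\dim W$, and the second statement follows from Theorem~\ref{thm-dim}.
\end{proof}

\section{Optimality of the bounds}

Assume that $k$ has characteristic $0$. Fix $\delta\geq2$ and an element $q\in k^*$ that is not a root of unity. Let $X_0=\Gm^2\times\mathbb{A}^{\delta-2}$, with coordinates $x,y,z_3,\dots,z_\delta$, and define an automorphism $\sigma$ of $X_0$ by
\[ \sigma^*x=q^2x,\qquad \sigma^*y=qxy,\qquad \sigma^*z_i=z_i+(x-x^{-1})y^i. \]
The first two coordinates are a multiplicative version of the standard skew product on a real torus. The cancellation used below is the familiar one for maps with a reversing symmetry.

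\begin{lemma}\label{lem-dense}
Every orbit of $\langle\sigma\rangle$ in $X_0$ is dense.
\end{lemma}

\begin{proof}
We show that the coordinate ring has no stable ideals other than $0$ and $(1)$. This is clear for $k[x^{\pm1}]$.

Let $J$ be a nonzero stable ideal of $B=k[x^{\pm1},y^{\pm1}]$. Let $m$ be the least $y$-degree of a nonzero element of $J\cap k[x^{\pm1}][y]$. The leading coefficients in degree $m$, together with $0$, form a stable ideal of $k[x^{\pm1}]$. So $J$ contains a monic $f$ of degree $m$. By minimality, its constant coefficient $c(x)$ is nonzero and $\sigma^*f=(qx)^mf$. Then $c(q^2x)=(qx)^mc(x)$, so $m=0$ and $J=B$. It follows also that the invariant elements of $B$ are constant.

Now let $J$ be a nonzero stable ideal of $B[z_3,\dots,z_\delta]$. Order the monomials in the $z_i$ by degree and then lexicographically, and consider the least leading monomial that occurs in $J$. As before, it is the leading monomial of a monic $f\in J$, and $\sigma^*f=f$ by minimality. Suppose that $f\neq1$. The derivations $\partial/\partial z_i$ commute with $\sigma^*$, so by differentiating we obtain an invariant element $b+\sum c_iz_i$ of degree exactly one. The $c_i$ are invariant, hence constant, and
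\[ b-\sigma^*b=(x-x^{-1})\sum c_iy^i. \]
Choose $i$ with $c_i\neq0$, and let $b_i(x)$ be the coefficient of $y^i$ in $b$. Then
\[ b_i(x)-(qx)^ib_i(q^2x)=c_i(x-x^{-1}). \]
The highest and lowest exponents of $x$ differ by at least $i\geq3$ on the left, and by $2$ on the right. This contradiction shows that $f=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Let $X=X_0\times\Gm$, and let $G=\langle\sigma\rangle$ act on the first factor. Put
\[ W=\{(t,1,0,\dots,0;\,t)\},\qquad Y=\{(t^{-1},1,t-t^{-1},\dots,t-t^{-1};\,t)\}, \]
where $t$ ranges over $\Gm$. By Lemma~\ref{lem-dense}, the orbit closures are the fibers of $X\to\Gm$. Since $W$ is a section of this smooth map, it is homologically transverse to each fiber.

Fix $m\in\ZZ$, and let $w\in W$ be the point with $t=q^{-m}$. The first two coordinates of $\sigma^lw$ are $x_l=q^{2l-m}$ and $y_l=q^{l(l-m)}$. The increment $(x_l-x_l^{-1})y_l^i$ of the coordinate $z_i$ changes sign when $l$ is replaced by $m-l$. So the increments with $l$ strictly between $0$ and $m$ cancel. For either sign of $m$, and for $m=0$, the coordinate $z_i$ of $\sigma^mw$ is therefore $t-t^{-1}$. As $x_m=t^{-1}$ and $y_m=1$, we have $\sigma^mw\in Y$.

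At this point $\sigma^mW$ is cut out by a regular sequence of length $\delta$. The stalks of the sheaves $\shTor^X_j(\sigma^m\struct_W,\struct_Y)$ are thus the Koszul homology of $\delta$ elements of the maximal ideal of a discrete valuation ring. After an invertible linear change, $\delta-1$ of these elements are zero. Hence the homology in degree $\delta-1$ is nonzero.

Finally, the defect of $G$ is at most $\delta$ because every orbit lies in a fiber of $X\to\Gm$. It is at least $\delta$ by Theorem~\ref{thm-main}(1).
\end{proof}

With $j=\delta-1$, the sheaf $\shTor_j$ in this example is nonzero on a variety of dimension $j+2$. So both bounds of Theorem~\ref{thm-main} are attained at once. The case $\delta=2$ also shows that the theorem would be false if twist groups were allowed to have two-dimensional orbit closures.

\end{document}
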